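\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\numberwithin{equation}{section}

\begin{document}

\title[Dark solitons under intensity-dependent dispersion]
{\bf Global solutions and stability of dark solitons of every speed
under intensity-dependent dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pelinovsky and Plum proved orbital stability of the black soliton of the
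nonlinear Schr\"odinger (NLS) equation $i(1-|\psi|^2)\psi_t+\psi_{xx}=0$,
assuming that the initial-value problem is well-posed and that the formal
invariants are conserved. We prove a stability theorem which needs neither
assumption and covers every wave speed. First, the dark solitons are found in
closed form and are shown to be the extremals of a sharp inequality between
energy, mass, and momentum. Second, every finite-energy datum with $|\psi_0|<1$,
of any size, generates a global weak solution. It conserves mass and momentum,
obeys the energy inequality, and satisfies $|\psi|<1$ on the whole line at almost
every time. Third, every dark soliton is orbitally stable in this class of
solutions, with a bound that is linear in the initial perturbation.
\end{abstract}

\maketitle

\section{Introduction}

Dark solitons are best understood for the cubic defocusing NLS equation
\begin{equation}\label{cubic}
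iu_t+u_{xx}+2(1-|u|^2)u=0,\qquad |u(t,x)|\to1\quad\mbox{as}\;\;|x|\to\infty .
\end{equation}
They exist in a bounded interval of speeds, minimize the energy at fixed
momentum, and are orbitally stable \cite{BGS,Lin}. The standing member of the
family is the black soliton $\tanh(x)$. Because it has a zero, its stability
requires separate arguments \cite{BGSS,GS}. General nonlinearities were treated
in \cite{Chiron}, and quasilinear versions of (\ref{cubic}) in \cite{dLLQ,LQ}.

\subsection{The NLS model with intensity-dependent dispersion}

This paper concerns the equation
\begin{equation}\label{nls}
i(1-|\psi|^2)\psi_t+\psi_{xx}=0,\qquad (t,x)\in\R\times\R,
\end{equation}
which was posed by Pelinovsky and Plum \cite{PP} in the set
\[
\cF:=\{f\in C(\R):\ |f|<1\ \mbox{on}\ \R,\quad |f(x)|\to1\ \mbox{as}\ |x|\to\infty\}.
\]
They constructed traveling waves $e^{-2it}U_c(x-2ct)$ for all $c\in\R$. The
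profile $U_c\in\cF$ solves
\begin{equation}\label{profile-eq}
U_c''-2ic(1-|U_c|^2)U_c'+2(1-|U_c|^2)U_c=0,
\end{equation}
and $U_0=\tanh$. Their nonlinear result \cite[Theorem 3]{PP} states that $U_0$
is orbitally stable, \emph{provided} that (\ref{nls}) is locally well-posed in
the energy space and conserves energy, mass, and momentum there. In their proof,
an initial perturbation of size $\delta$ remains of size $\cO(\delta^{1/2})$.
The initial-value problem and the stability of $U_c$ for general $c$ are the
first and third open problems in \cite[Section 8]{PP}.

\subsection{Motivations}

The dispersion coefficient $(1-|\psi|^2)^{-1}$ is unbounded for every
$\psi\in\cF$. The well-posedness theory for quasilinear Schr\"odinger equations
in \cite{IT,KPV,MMT} needs bounded coefficients and more regularity than the
energy controls, so it does not apply. Later work on intensity-dependent
dispersion \cite{KPR,NPW} proves energetic stability for other models. The recent
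stability theorem of Le Quiniou \cite{LQ} concerns black solitons of
nondegenerate quasilinear equations and holds up to the maximal time of
existence. To our knowledge, no existence theorem for the initial-value problem
for (\ref{nls}) in $\cF$ has been available, even locally in time.

Passing to the limit in approximate solutions meets two obstacles. The conserved
quantities do not keep $|\psi|$ away from $1$. In addition, the weak form of
(\ref{nls}) is quadratic in $\psi_x$, so oscillations may leave a defect measure
in the limit equation. For the related Euler--Korteweg system, such defects are
admitted in the definition of solution used in \cite{ELS}. We will see that for
(\ref{nls}) the local conservation of momentum removes both obstacles.

\subsection{Summary of results}

We construct global weak solutions for all finite-energy data in $\cF$, and we
prove that every $U_c$ is orbitally stable in this class with the bound
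$\cO(\delta)$.

Stability follows from a global variational characterization of $U_c$. We take
the momentum modulo $2\pi$, following \cite{BGSS}, and use the weighted distance
of \cite{GS,PP}. A given function is compared with the soliton of the same
depth. This idea appears near the black soliton in \cite{Chiron,LQ}; see also
\cite{MM} for related one-dimensional energy--momentum estimates. Here it is
applied along the whole branch.

The existence proof has two main steps. The first is a space-time bound on
$\partial_x\log(1-|\psi|^2)$, which keeps $|\psi|$ below $1$. It is derived like
the pressure estimates for compressible fluids \cite{Lions}, and it plays the role
of the entropy estimates for thin films \cite{BF}. The second step shows that at
almost every time the defect measure is a constant multiple of
$\sqrt{1-|\psi|^2}\,dx$. The first bound then forces the constant to vanish. In
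the second step we flatten the dispersion by a change of variable, as in
\cite{HM}, and use point splitting in the spirit of \cite{DR}.

\subsection{Organization of the paper}

Section \ref{sec-cons} sets up the conservation laws, and Section \ref{sec-main}
states the theorems. The solitons are computed in Section \ref{sec-dark} and
characterized variationally in Section \ref{sec-energy}. Global solutions are
built in Section \ref{sec-exist}. Section \ref{sec-orbital} proves orbital
stability, and Section \ref{sec-concl} lists what remains open. Appendix
\ref{app-a} supplies two calculus rules, and Appendix \ref{app-b} determines the
form of the defect measure.

\section{Conserved quantities}\label{sec-cons}

For complex numbers we write $z\cdot z':={\rm Re}(\bar zz')$ and
$z\wedge z':={\rm Im}(\bar zz')$, so that $z\wedge iz'=z\cdot z'$ and
$z\cdot iz'=-z\wedge z'$. Throughout,
\[
w:=1-|\psi|^2,\qquad j:=\psi\wedge\psi_x .
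\]
On the energy space $\Sigma:=\{\psi\in H^1_{\rm loc}(\R):\ \psi_x,\,w\in L^2(\R)\}$
we define the energy, the mass, and their sum by
\[
E(\psi):=\int_\R|\psi_x|^2dx,\qquad M(\psi):=\int_\R w^2dx,\qquad\Lambda:=E+M.
\]
Since $\big|\int_1^{|\psi(x)|}|1-s^2|ds\big|\le\int|w||\psi_x|dx\le\Lambda/2$,
the norms $\|\psi\|_{L^\infty}$ and $\|w\|_{H^1}$ are bounded in terms of
$\Lambda(\psi)$. In particular, $|\psi|\to1$ at infinity. With
$\|f\|_\cH:=\|{\rm sech}(\cdot)f\|_{L^2}$, the distance of \cite{PP} is
\[
\cD(\psi_1,\psi_2)^2:=\|\psi_1'-\psi_2'\|_{L^2}^2
+\||\psi_1|^2-|\psi_2|^2\|_{L^2}^2+\|\psi_1-\psi_2\|_\cH^2 .
\]

If $\psi\in\Sigma$ has no zeros in $\{|x|\ge R\}$, its momentum is
\begin{equation}\label{P}
P(\psi):=-\int_{-R}^R(1+w)j\,dx+\arg\psi\Big|_{-R}^{R}
+\int_{|x|>R}\frac{w^2j}{|\psi|^2}dx\ \in\ \R/2\pi\mathbb Z .
\end{equation}
This does not depend on $R$, because $w^2\phi_x=\phi_x-(1+w)j$ wherever
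$\psi=|\psi|e^{i\phi}\ne0$. If $\psi$ has no zeros at all, then $P(\psi)$ is the
class of the real number $\hat P(\psi):=\int w^2\phi_xdx$. If $|w|\le\frac12$ for
$|x|\ge R$, then
\begin{equation}\label{tail}
\int_{|x|>R}\frac{w^2|j|}{|\psi|^2}dx\le\Lambda(\psi)\sup_{|x|\ge R}|w|.
\end{equation}

We need the local conservation laws for a perturbation of (\ref{nls}).

\begin{lemma}\label{lem-laws}
Let $\psi$ be continuous on an open subset of $\R^2$, with $w>0$ and
$\psi_t,\psi_{xx}\in L^2_{\rm loc}$. Suppose that
\begin{equation}\label{approx}
iw\psi_t+\psi_{xx}=\lambda w^{-3}\psi+f
\end{equation}
for a constant $\lambda\ge0$ and some $f\in L^2_{\rm loc}$. Then
\begin{align}
(w^2)_t&=4j_x-4\psi\wedge f,\label{law-mass}\\
(w^2\psi)_t&=iw\psi_{xx}+4j_x\psi-i\lambda w^{-2}\psi-iwf-4(\psi\wedge f)\psi,
\label{law-psi}\\
((1+w)j)_t+S_x&=4f\cdot\psi_x,\label{law-mom}
\end{align}
where
\begin{align}
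S&:=-(1+w)\,\psi\wedge\psi_t+2|\psi_x|^2-\lambda w^{-2}\label{S1}\\
&\phantom{:}=\frac12(w+\log w)_{xx}+\frac{w_x^2}{2w^2}
+\Big(3+\frac1w\Big)|\psi_x|^2+\lambda(w^{-4}-2w^{-2})
+\Big(1+\frac1w\Big)\psi\cdot f.\label{S2}
\end{align}
\end{lemma}

\begin{proof}
We have $w\psi_t=iZ$ with $Z:=\psi_{xx}-\lambda w^{-3}\psi-f$. Hence
$(w^2)_t=-4\psi\cdot iZ=4\psi\wedge Z$, which gives (\ref{law-mass}) and
(\ref{law-psi}). The law (\ref{law-mom}) follows from
\[
\partial_t\big((1+w)\psi\wedge\psi_x\big)-\partial_x\big((1+w)\psi\wedge\psi_t\big)
=4w\,\psi_t\wedge\psi_x=-4Z\cdot\psi_x .
\]
The first equality here holds for all smooth functions and extends by density.
For (\ref{S2}), use $w\,\psi\wedge\psi_t=\psi\cdot Z$ and
$\psi\cdot\psi_{xx}=-\frac12w_{xx}-|\psi_x|^2$.
\end{proof}

\section{Main results}\label{sec-main}

We show in Section \ref{sec-dark} that the dark solitons are given by
\begin{equation}\label{U}
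U_c(x)=\frac{\tanh x+ia}{1-ia\tanh x},\qquad
a=a(c):=\frac{c}{1+\sqrt{1+c^2}}\in(-1,1),
\end{equation}
so that $c=2a/(1-a^2)$. They satisfy $E(U_c)=M(U_c)=m(c)$ and $P(U_c)=p(c)$, where
\begin{equation}\label{mp}
\begin{aligned}
m(c)&:=\frac{4(c-\arctan c)}{c^3}=4\int_0^1\frac{s^2\,ds}{1+c^2s^2},\\
p'(c)&:=16\int_0^1\frac{s^4\,ds}{(1+c^2s^2)^2},\qquad p(0):=-\pi .
\end{aligned}
\end{equation}
It follows from (\ref{mp}) that
\begin{equation}\label{mp-rel}
2m'(c)=-c\,p'(c),\qquad p(c)+p(-c)=-2\pi ,
\end{equation}
and that $p$ is an increasing diffeomorphism of $\R$ onto $(-2\pi,0)$. Thus each
$\psi\in\Sigma$ with $P(\psi)\ne0$ determines a unique $b=b(\psi)\in\R$ such that
$P(\psi)=p(b)$ modulo $2\pi$. We set
\[
\Delta(\psi):=\Lambda(\psi)-2m(b(\psi)),\qquad
\dist_c(\psi):=\inf_{\theta,\zeta\in\R}\cD\big(e^{-i\theta}\psi(\cdot+\zeta),U_c\big).
\]
As in the proof of \cite[Theorem 3]{PP}, the weight in $\dist_c$ is centered at
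the soliton.

Our first theorem (Section \ref{sec-energy}) identifies the solitons as
nondegenerate global minimizers.

\begin{theorem}\label{th-var}
Every $\psi\in\Sigma$ with $P(\psi)\neq0$ satisfies
\begin{equation}\label{sharp}
E(\psi)M(\psi)\ge m(b)^2,\qquad b=b(\psi).
\end{equation}
Equality holds exactly for $\psi=e^{i\theta}U_b(\omega(\cdot-\zeta))$ with
$\theta,\zeta\in\R$ and $\omega>0$. Moreover, for every $c\in\R$ there are
$\epsilon_0,C>0$ such that
\begin{equation}\label{coercive}
\dist_c(\psi)^2\le C\left[\Delta(\psi)+|b(\psi)-c|^2\right]
\end{equation}
whenever the expression in brackets is at most $\epsilon_0^2$.
\end{theorem}

\begin{remark}
The curves $U_c$ are geodesics of the Poincar\'e disc. The inequality $p'(c)>0$
is the slope condition which \cite[Section 8]{PP} leaves open for large $c$. The
value $p'(0)=\frac{16}{5}$ agrees with the expansion obtained there.
\end{remark}

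By Lemma \ref{lem-laws}, equation (\ref{nls}) can be written as
\begin{equation}\label{weak}
(w^2)_t=4j_x,\qquad (w^2\psi)_t=iw\psi_{xx}+4j_x\psi .
\end{equation}
The terms $w\psi_{xx}=(w\psi_x)_x-w_x\psi_x$ and $j_x\psi=(j\psi)_x-j\psi_x$ make
sense at finite energy. A family $\{\psi(t)\}_{t\in\R}\subset\Sigma$ with
$\psi(0)=\psi_0$ is called a \emph{global weak solution} if
\begin{itemize}
\item[(a)] $w$ and $w^2\psi$ are continuous on $\R^2$, and $\psi(t)\in\cF$ for
almost every $t$;
\item[(b)] both equations (\ref{weak}) hold in distributions on $\R^2$;
\item[(c)] $M(\psi(t))=M(\psi_0)$, $P(\psi(t))=P(\psi_0)$, and
$E(\psi(t))\le E(\psi_0)$ for every $t\in\R$.
\end{itemize}

\begin{remark}\label{rem-weak}
Such a solution is continuous on the open set $\Omega:=\{w>0\}$, which contains
almost every line $\{t\}\times\R$. Applying the chain rule (Lemma \ref{lem-chain})
to $\psi=(w^2\psi)/w^2$ shows that $\psi_t=i\psi_{xx}/w$ locally in
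$L^\infty_tH^{-1}_x$ on $\Omega$. So (\ref{nls}) holds there in its original form.
If $\psi_0\in\cF$, then $\psi(t)\to\psi_0$ locally uniformly as $t\to0$, and (c)
improves this to $\cD(\psi(t),\psi_0)\to0$.
\end{remark}

Our second theorem (Section \ref{sec-exist}) provides these solutions.

\begin{theorem}\label{th-exist}
For every $\psi_0\in\Sigma\cap\cF$ there is a global weak solution of (\ref{nls}).
\end{theorem}

\begin{remark}
Some restriction on $\psi_0\in\Sigma$ is necessary. Suppose that $|\psi_0|=1$ on
an interval $I$ and that $\psi\in C([0,\tau],\Sigma)$ satisfies $(w^2)_t=4j_x$.
For $0\le\chi\in C_c^\infty(I)$ we get
\[
0\le\int\chi\,w(t)^2dx=-4\int_0^t\!\!\int\chi'j\,dx\,ds .
\]
Dividing by $t\to0$ shows that $j(0,\cdot)$ is nondecreasing on $I$. Arbitrarily
small changes of the tail of $U_c$ violate this condition. Hence well-posedness
fails in every full neighborhood of $U_c$ in $\Sigma$, for any notion of solution
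that includes the local mass law. The restriction to $\cF$ was anticipated in
\cite{PP}.
\end{remark}

Our third theorem (Section \ref{sec-orbital}) is the improvement of
\cite[Theorem 3]{PP}.

\begin{theorem}\label{th-stab}
For every $c\in\R$ there are $\delta_0,C>0$ with the following property. Let
$\psi_0\in\Sigma\cap\cF$ and $\delta:=\cD(\psi_0,U_c)\le\delta_0$. Then a global
weak solution with datum $\psi_0$ exists. For every such solution there are
Lipschitz functions $\theta,\zeta:\R\to\R$ such that
\begin{equation}\label{stab}
\sup_{t\in\R}\cD\big(e^{-i\theta(t)}\psi(t,\cdot+\zeta(t)),U_c\big)
+\|\dot\theta+2\|_{L^\infty}+\|\dot\zeta-2c\|_{L^\infty}\le C\delta .
\end{equation}
\end{theorem}

\begin{remark}
The proof of the bound $\dist_c(\psi(t))\le C\delta$ uses only property (c), and
not the condition $\psi_0\in\cF$. It therefore applies to any solutions of the
kind postulated in \cite[Theorem 3]{PP}, and that theorem is recovered for $c=0$.
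The power of $\delta$ is optimal, as one sees at $t=0$.
\end{remark}

\section{Explicit form of the traveling dark solitons}\label{sec-dark}

In this section we verify (\ref{U})--(\ref{mp}) and expand the conserved
quantities near $U_c$. Put $w_c:=1-|U_c|^2$.

\begin{lemma}\label{lem-profile}
The function (\ref{U}) belongs to $\Sigma\cap\cF$, solves (\ref{profile-eq}), and
satisfies
\begin{equation}\label{first}
|U_c'|=w_c,\qquad U_c\wedge U_c'=-\frac c2w_c^2,\qquad E(U_c)=M(U_c)=m(c).
\end{equation}
Its modulus is even, equals $|a|$ at $x=0$, and has positive derivative for $x>0$.
\end{lemma}

\begin{proof}
With $T=\tanh x$ we find
\[
w_c=\frac{(1-a^2)(1-T^2)}{1+a^2T^2},\qquad U_c'=w_c\frac{1+iaT}{1-iaT},\qquad
\frac{U_c''}{U_c'}=-2\,\frac{T-ia}{1-iaT}.
\]
Hence $(U_c''+2w_cU_c)/U_c'=4i\,{\rm Im}\frac{T+ia}{1+iaT}=2icw_c$, which is
(\ref{profile-eq}). The same formulas give the first two identities in
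(\ref{first}) and the claims about $|U_c|$. These identities imply
$(w_c')^2=w_c^2(4-4w_c-c^2w_c^2)$, so that
\[
E(U_c)=M(U_c)=2\int_0^{1-a^2}\frac{s\,ds}{\sqrt{4-4s-c^2s^2}}=m(c).\qedhere
\]
\end{proof}

Equation (\ref{profile-eq}) is reduced to the same first-order relations in
\cite[Section 5]{PP}. Thus (\ref{U}) is the profile constructed there, up to
translation and phase.

\begin{lemma}\label{lem-exp}
Fix $c\in\R$ and put $L(h):=4\int w_c\,U_c'\wedge h\,dx$. If
$\psi=U_c+h\in\Sigma$ and $d:=\cD(\psi,U_c)$ is small, then
$\|w-w_c\|_{L^\infty}\le Cd$ and
\begin{align}
\Lambda(\psi)&=2m(c)-cL(h)+d^2+\cO(\|h\|_\cH^2),\label{exp-L}\\
P(\psi)&=P(U_c)+L(h)+\cO(d\|h\|_\cH+d^3).\label{exp-P}
\end{align}
\end{lemma}

\begin{proof}
Let $\eta:=w_c-w=2U_c\cdot h+|h|^2$. The functions $\psi$ and $h$ are uniformly
bounded, and $\eta'=2U_c'\cdot h+2\psi\cdot h'$. Therefore
$\|\eta\|_{L^\infty}\le\|\eta\|_{H^1}\le Cd$. Next,
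\[
\Lambda(\psi)-2m(c)=-2\int(U_c''+2w_cU_c)\cdot h\,dx
+\|h'\|_{L^2}^2+\|\eta\|_{L^2}^2-2\int w_c|h|^2dx .
\]
Together with (\ref{profile-eq}) and $w_c\le{\rm sech}^2$, this gives (\ref{exp-L}).

For small $d$ we have $|\psi|,|U_c|\ge\frac12$ on $\{|x|\ge1\}$, so we may take
$R=1$ in (\ref{P}). The first two terms of (\ref{P}) differ from their
linearizations by at most
\[
C\|h\|_{L^2(-1,1)}\|h'\|_{L^2}+C\|h\|^2_{L^\infty(-1,1)}\le Cd\|h\|_\cH .
\]
The last integrand in (\ref{P}) is $F(\psi)\cdot\psi'$, where $F$ is smooth and
$F(z)=(1-|z|^2)^2iz/|z|^2$ for $|z|\ge\frac12$. It differs from its
linearization by
\[
\big(F(\psi)-F(U_c)-DF(U_c)h\big)\cdot U_c'+\big(F(\psi)-F(U_c)\big)\cdot h' .
\]
The first summand is $\cO(w_c|h|^2)$. Since $w^2-w_c^2=-2w_c\eta+\eta^2$ and
$|\eta|\le C|h|$, the second is $\cO((w_c|h|+\eta^2)|h'|)$. Their integrals are
$\cO(d\|h\|_\cH+d^3)$.

It remains to integrate the linear terms by parts. The one-forms
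$-(2-|z|^2)\,z\wedge dz$ and $(1-|z|^2)^2\,d\arg z$ differ by $d\arg z$, and the
exterior derivative of each is $-4(1-|z|^2)$ times the area form. Hence the
boundary terms at $x=\pm1$ cancel, and the integrals add up to $L(h)$.
\end{proof}

\begin{lemma}\label{lem-P}
We have $P(U_c)=p(c)$ modulo $2\pi$ for all $c$, and $\hat P(U_c)=p(c)$ for $c>0$.
\end{lemma}

\begin{proof}
By (\ref{U}), $\cD(U_b,U_c)=\cO(|b-c|)$. Lemma \ref{lem-exp} with $\psi=U_b$ and
$b\to c$ gives $\frac{d}{dc}P(U_c)=L(\partial_cU_c)$ and
$2m'(c)=-cL(\partial_cU_c)$. So $\frac{d}{dc}P(U_c)=p'(c)$ for $c\ne0$. Since
$P(U_0)=-\pi$, the first claim follows.

For $c>0$, the functions $\hat P(U_c)=-\frac c2\int w_c^4|U_c|^{-2}dx$ and $p(c)$
are continuous and congruent modulo $2\pi$. Both tend to $0$ as $c\to\infty$,
because $w_c\le2|U_c|/c$ gives $|\hat P(U_c)|\le2m(c)/c$. Hence they coincide.
\end{proof}

In the setting of Lemma \ref{lem-exp}, we now see that $b=b(\psi)$ satisfies
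$|b-c|\le C(\|h\|_\cH+d^3)$. By (\ref{mp-rel}),
$2m(b)=2m(c)-c(p(b)-p(c))+\cO(|b-c|^2)$. Combining this with (\ref{exp-L}) and
(\ref{exp-P}) gives
\begin{equation}\label{garding}
\Delta(\psi)=d^2+\cO(d\|h\|_\cH+d^3),\qquad |b(\psi)-c|\le Cd .
\end{equation}

\section{Energetic stability of the dark solitons}\label{sec-energy}

This section proves Theorem \ref{th-var}.

\subsection{Comparison with the soliton of the same depth}

For $\kappa\in\R$ and $|a(\kappa)|\le r=|z|\le1/|a(\kappa)|$, define
\begin{gather*}
G_\kappa(r):=(1-r^2)\sqrt{1-\frac{\kappa^2(1-r^2)^2}{4r^2}},\qquad
\Phi_\kappa(r):=2\int_r^1G_\kappa(s)\,ds\ge0,\\
X^\kappa_\pm(z):=\frac zr\left(\pm G_\kappa(r)-\frac{i\kappa(1-r^2)^2}{2r}\right).
\end{gather*}
For $\kappa=0$ we allow all $r\ge0$, omit the terms containing $\kappa$, and put
$z/r:=1$ at $z=0$. Note that $|X^\kappa_\pm(z)|=|1-r^2|$. By Lemma
\ref{lem-profile}, $U_\kappa'=X^\kappa_\pm(U_\kappa)$ for $\pm x>0$.

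\begin{lemma}\label{lem-master}
Let $\psi\in\Sigma$, $P(\psi)\ne0$, $b=b(\psi)$, and
$\alpha:=\min\{\inf|\psi|,1/\sup|\psi|\}$. There are $\kappa$ with
$|a(\kappa)|=\alpha$ and $x_0$ with $|\psi(x_0)|\in\{\alpha,1/\alpha\}$ such that
\begin{equation}\label{master}
\Delta(\psi)\ge\int_b^\kappa(\kappa-s)p'(s)\,ds+\|g\|_{L^2}^2,\qquad
g:=\psi'-X^\kappa_{\sgn(x-x_0)}(\psi).
\end{equation}
The inequality is strict if $|\psi(x_0)|=1/\alpha$.
\end{lemma}

\begin{proof}
Put $r=|\psi|$. Since $P(\psi)\ne0$, we have $r\not\equiv1$. Thus $\alpha<1$, and
$x_0$ exists because $r\to1$ at infinity. Let $k:=2\alpha/(1-\alpha^2)$ and let
$\kappa$ be either $k$ or $-k$. Almost everywhere,
\[
|\psi'-X^\kappa_\pm(\psi)|^2=|\psi'|^2+w^2\pm(\Phi_k(r))'+\kappa w^2\phi' .
\]
Here $\psi=re^{i\phi}$ if $\alpha>0$. If $\alpha=0$, the last term is absent, and
we use that $\psi'=r'=0$ almost everywhere on $\{\psi=0\}$. Integration gives
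\begin{equation}\label{square}
\Lambda(\psi)=\|g\|^2_{L^2}+2\Phi_k(r(x_0))-\kappa\hat P(\psi).
\end{equation}
For $\psi=U_k$ and $\kappa=k$, this identity and Lemma \ref{lem-P} show that
$2\Phi_k(\alpha)=2m(k)+kp(k)$. For $\alpha>0$, the substitution $s\mapsto1/s$ gives
\[
\Phi_k(1/\alpha)=2\int_\alpha^1G_k(s)s^{-4}ds>\Phi_k(\alpha).
\]

We now choose the sign of $\kappa$ when $\alpha>0$. Recall that $\hat P(\psi)$ is
congruent to $p(b)\in(-2\pi,0)$. Either $\hat P(\psi)\le p(b)$, and we take
$\kappa=k$, or $\hat P(\psi)\ge p(b)+2\pi$, and we take $\kappa=-k$. In both cases,
and also for $\alpha=0$, it follows from (\ref{square}) and $p(k)+2\pi=-p(-k)$ that
\[
\Lambda(\psi)\ge\|g\|_{L^2}^2+2m(\kappa)+\kappa\big(p(\kappa)-p(b)\big).
\]
Subtracting $2m(b)$ and using $2m'(s)=-sp'(s)$ gives (\ref{master}).
\end{proof}

\subsection{Proof of the inequality (\ref{sharp})}

Since $p'>0$, the integral in (\ref{master}) is positive unless $\kappa=b$. Hence
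$\Delta\ge0$. Suppose that $\Delta(\psi)=0$. Then $\kappa=b$, $g=0$, and
$r(x_0)=\alpha$. In particular, $|\psi'|=|w|$, and $r'=\pm G_b(r)$ for
$\pm(x-x_0)>0$.

If $b=0$, then $r=|\tanh(x-x_0)|$ and the phase is constant on each side of
$x_0$. The condition $P=-\pi$ fixes the jump of the phase, so
$\psi=e^{i\theta}U_0(\cdot-x_0)$.

If $b\ne0$, then $G_b$ is smooth on $(\alpha,1]$ and $r\to1$ at infinity. So
$r=\alpha$ on a compact interval $[x_-,x_+]$, and outside this interval $r$
coincides with translates of the two halves of $|U_b|$. Consequently
\[
2m(b)=\Lambda(\psi)=2M(\psi)=2m(b)+2(x_+-x_-)(1-\alpha^2)^2,
\]
which forces $x_-=x_+$. Since $\phi'=-bw^2/(2r^2)$, we get
$\psi=e^{i\theta}U_b(\cdot-x_0)$.

Finally, the dilation $\psi(\cdot/\omega)$ with $\omega^2=E/M$ has the same
momentum as $\psi$ and has $\Lambda=2\sqrt{EM}$. Applying the above to this
dilation proves (\ref{sharp}) and identifies the cases of equality.

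\subsection{Proof of the bound (\ref{coercive})}

If the bound fails, there are $\psi_n\in\Sigma$ with
\[
\epsilon_n^2:=\Delta(\psi_n)+|b(\psi_n)-c|^2\to0,\qquad
d_n:=\dist_c(\psi_n)>n\epsilon_n .
\]
Let $\kappa_n$, $x_n$, $g_n$ be given by Lemma \ref{lem-master}. Then
\begin{equation}\label{small}
|\kappa_n-c|+\|g_n\|_{L^2}\le C\epsilon_n .
\end{equation}

\emph{Step 1: $d_n\to0$ along a subsequence.} Translate so that $x_n=0$. Along a
subsequence, $\psi_n\to\psi\in\Sigma$ locally uniformly, while $\psi_n'$ and
$1-|\psi_n|^2$ converge weakly in $L^2$. Put $r_n=|\psi_n|$. For $0<R<x$,
\[
\Phi_{\kappa_n}(r_n(x))-\Phi_{\kappa_n}(r_n(R))
=-2\int_R^xG_{\kappa_n}(r_n)r_n'
\le\int_R^x\big(r_n'-G_{\kappa_n}(r_n)\big)^2\le\|g_n\|^2_{L^2},
\]
and the same holds on the negative half-line. The functions $\Phi_{\kappa_n}$ are
monotone on each side of $1$ and uniformly comparable to $(r-1)^2$ near $1$. Since
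$|\psi(\pm R)|\to1$, it follows that
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\sup_{|x|\ge R}|r_n-1|=0 .
\]
By (\ref{P}) and (\ref{tail}), $P(\psi_n)\to P(\psi)$, so $b(\psi)=c$. Therefore
$2m(c)\le\Lambda(\psi)\le\lim\Lambda(\psi_n)=2m(c)$. Thus $\psi$ lies on the orbit
of $U_c$, the weak convergences are strong, and $d_n\to0$.

\emph{Step 2: linearization.} Translate and rotate $\psi_n$ anew so that
$\cD(\psi_n,U_c)\le2d_n$. Then $|\psi_n|\to|U_c|$ uniformly. Hence
$|\psi_n(x_n)|=|a(\kappa_n)|$ for large $n$, and $x_n\to0$. The functions
$h_n:=(\psi_n-U_c)/d_n$ satisfy $\|h_n'\|_{L^2}\le2$ and
$|h_n(x)|\le C(1+|x|)^{1/2}$. A subsequence converges to some $h$ locally
uniformly and in $\cH$.

For $x\neq0$, the field $X_\pm^\kappa(z)$ is smooth in $(\kappa,z)$ near
$(c,U_c(x))$. So (\ref{small}) and $\epsilon_n=o(d_n)$ give
\[
h'=DX^c_\pm(U_c)\,h\qquad\mbox{for}\;\;\pm x>0 .
\]
By translation and phase invariance, $U_c'$ and $iU_c$ solve this real
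two-dimensional system. They are independent, because
$U_c'\wedge iU_c=-\frac12w_c'\ne0$ for $x\ne0$. Hence
$h=\gamma_\pm U_c'+\beta_\pm iU_c$ for $\pm x>0$, with real coefficients.
Dividing (\ref{exp-P}) by $d_n$ and passing to the limit gives
\[
0=L(h)=(\beta_+-\beta_-)\,w_c(0)^2 .
\]
Thus $\beta_+=\beta_-=:\beta$. Since $h$ is continuous and $U_c'(0)\ne0$, we also
have $\gamma_+=\gamma_-=:\gamma$.

\emph{Step 3: contradiction.} Let
$\tilde\psi_n:=e^{-i\beta d_n}\psi_n(\cdot-\gamma d_n)$. Then
$d_n\le\cD(\tilde\psi_n,U_c)\le Cd_n$, and Step 2 gives
$\|\tilde\psi_n-U_c\|_\cH=o(d_n)$. By (\ref{garding}),
$\epsilon_n^2\ge\Delta(\tilde\psi_n)\ge d_n^2-o(d_n^2)$. This contradicts
$d_n>n\epsilon_n$ and proves Theorem \ref{th-var}.

\section{Existence of global weak solutions}\label{sec-exist}

This section proves Theorem \ref{th-exist}. Fix $\psi_0\in\Sigma\cap\cF$ and put
$E_0:=E(\psi_0)$. Choose $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and
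$\chi=1$ on $[-1,1]$, and set $\chi_R:=\chi(\cdot/R)$ for $R\ge1$. The class $\cX$
used below is defined in Appendix \ref{app-a}.

\subsection{Approximate solutions}

\begin{lemma}\label{lem-approx}
Let $n\ge2$, $I_n:=(-n,n)$, and $\lambda_n:=n^{-4}$. There is a solution $\psi_n$
of (\ref{approx}) on $\R\times I_n$, as in Lemma \ref{lem-laws}, with
$\lambda=\lambda_n$, $f=f_n$, and $\psi_n(0)=(1-\frac1n)\psi_0$, such that
\begin{equation}\label{energy}
\sup_{t\in\R}\int_{I_n}\Big(|\partial_x\psi_n|^2+\frac{\lambda_n}{2w_n^2}\Big)dx
\le E_0+\frac1n,\qquad \|f_n/w_n\|_{L^2(\R\times I_n)}\le\frac1n .
\end{equation}
\end{lemma}

\begin{proof}
We solve (\ref{approx}) with Neumann conditions and $f=\nu\sgn(t)\psi_t$, where
$\nu>0$. It suffices to treat $t\ge0$, the other half-line being symmetric. Denote
the integral in (\ref{energy}) by $H$. The datum has $w\ge1/n$, so initially
$H\le E_0+1/n$.

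Let $Q_N$ be the orthogonal projection onto the complex span of the first $N$
Neumann eigenfunctions. Consider the Galerkin system
\[
Q_N\big[(\nu-iw)\psi_t+\lambda_nw^{-3}\psi\big]=\psi_{xx},\qquad
\psi(0)=Q_N\big[(1-\tfrac1n)\psi_0\big].
\]
Its data converge in $H^1(I_n)$ as $N\to\infty$. The operator $Q_N(\nu-iw)$ has
Hermitian part $\nu$ on the range of $Q_N$, so the system is a smooth ODE as long
as $\min w>0$. Testing with $\psi_t$ gives
$\frac{d}{dt}H=-2\nu\|\psi_t\|_{L^2}^2$. Thus $H\le E_0+1$ for large $N$.

This bounds $\|w^{-1}\|_{L^2}$, and hence also
$\|(\log w)_x\|_{L^1}\le2\|\psi_x\|_{L^2}\|w^{-1}\|_{L^2}$. It follows that
$w\ge\delta_n$, where $\delta_n>0$ is independent of $t$, $N$, and $\nu$. The
Galerkin solutions are therefore global. For fixed $\nu$ they are bounded in
$L^\infty_tH^1_x$, with $\psi_t$ and $\psi_{xx}$ bounded in $L^2$ on bounded time
intervals. A subsequence converges locally uniformly, with weak convergence of
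the derivatives. The limit solves (\ref{approx}), satisfies the first bound in
(\ref{energy}), and has $\|f\|_{L^2}^2\le\nu(E_0+1)$. We finally take $\nu$ so small
that $\nu(E_0+1)\le\delta_n^2/n^2$.
\end{proof}

By (\ref{law-mass}), (\ref{law-psi}), and (\ref{energy}), the functions $w_n^2$ and
$w_n^2\psi_n$ are locally bounded in $\cX$, hence equicontinuous on compact sets.
We pass to a subsequence along which both converge locally uniformly on $\R^2$.
Then $w_n\to w\ge0$ locally uniformly, and $\psi_n$ converges locally uniformly on
$\Omega:=\{w>0\}$.

For each $t$, define $\psi(t)$ as the locally uniform limit of some further
subsequence of $\psi_n(t)$. This choice affects only the values outside $\Omega$.
In all cases $1-|\psi|^2=w$ and $w^2\psi=\lim w_n^2\psi_n$. Moreover,
$\psi(0)=\psi_0$ and $E(\psi(t))\le E_0$.

\begin{lemma}\label{lem-conserved}
For every $t$ we have $M(\psi(t))=M(\psi_0)$ and $P(\psi(t))=P(\psi_0)$.
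\end{lemma}

\begin{proof}
Testing (\ref{law-mass}) with $\chi_R$ and letting $n\to\infty$ gives
\[
\Big|\int\chi_R\big(w(t)^2-w(0)^2\big)dx\Big|\le C|t|R^{-1/2}.
\]
So the mass is conserved. Also, $\int(1-\chi_R)w(t)^2dx\to0$ as $R\to\infty$,
uniformly for $|t|\le\tau$, for each $\tau>0$. Since $w_x$ is bounded in $L^2$, we
get $w(t,x)\to0$ as $|x|\to\infty$ with the same uniformity.

Thus, for large $R$ and then large $n$, we have $w_n\le\frac12$ on the two
rectangles $|t|\le\tau$, $R\le|x|\le2R$. There $\psi_n$ has a continuous phase. For
a function with phase $\phi$ on $R\le|x|\le2R$, put
\[
P_R:=-\int\chi_R(1+w)j\,dx-\int\chi_R'\phi\,dx\pmod{2\pi}.
\]
For $\psi_n$, with the index omitted, (\ref{law-mom}) and (\ref{S1}) give
\begin{gather*}
\frac{d}{dt}P_R=-\int\chi_R'(S+\phi_t)\,dx-4\int\chi_Rf\cdot\psi_x\,dx,\\
S+\phi_t=\frac{w}{|\psi|^2}\,\psi\cdot(\psi_{xx}-f)+2|\psi_x|^2-2\lambda w^{-2}.
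\end{gather*}
After one integration by parts, (\ref{energy}) shows that $P_R(\psi_n)$ varies by
at most $C\tau/R+o(1)$ on $[-\tau,\tau]$ as $n\to\infty$. The functional $P_R$ is
continuous under weak convergence in $H^1(-2R,2R)$. Hence $P_R(\psi(t))$ lies
within $C\tau/R$ of $P_R(\psi_0)$. Finally,
$P-P_R=\int(1-\chi_R)w^2\phi_x\,dx\to0$ as $R\to\infty$ for every element of
$\Sigma$.
\end{proof}

\subsection{The intensity stays below one}

\begin{lemma}\label{lem-log}
For every compact interval $J$ there is $C>0$ such that, for all $R\ge1$,
\begin{equation}\label{log}
\limsup_{n\to\infty}\int_J\int_{-R}^R\Big[(\partial_x\log w_n)^2
+\frac{|\partial_x\psi_n|^2}{w_n}+\frac{\lambda_n}{w_n^4}\Big]dx\,dt\le CR^{3/2}.
\end{equation}
Consequently, $\psi(t)\in\cF$ for almost every $t$.
\end{lemma}

\begin{proof}
Since $M(\psi(t))>0$, every line $\{t\}\times\R$ meets $\Omega$. After subdividing
$J$, we may assume that $J\times\bar I\subset\Omega$ for a bounded open interval
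$I$. Choose $\sigma\in C_c^\infty(I)$ with $\int\sigma=1$. Let $S_n$ be the flux
(\ref{S2}) of $\psi_n$. For large $n$, the functions $w_n$ are uniformly positive on
$J\times I$, so $|\int_J\int\sigma S_n\,dx\,dt|\le C$.

The function
\[
\xi(x):=\int_{-\infty}^x\big(\chi_R^2-\|\chi_R\|_{L^2}^2\,\sigma\big)dx'
\]
has compact support, and $\|\xi\|_{L^2}\le CR^{3/2}$. Testing (\ref{law-mom}) with
$\xi$ and integrating over $J$, we obtain
\[
\int_J\int\chi_R^2S_n\,dx\,dt\le CR+C\|\xi\|_{L^2}+o(1)\le CR^{3/2}+o(1).
\]
To bound the left side from below, use (\ref{S2}) together with
\[
\frac12\int\chi_R^2(\log w_n)_{xx}\,dx
\ge-\frac14\int\chi_R^2(\partial_x\log w_n)^2dx-\int(\chi_R')^2dx
\]
and $w_n^{-4}-2w_n^{-2}\ge\frac12w_n^{-4}-2$. The term
$\frac12\int(\chi_R^2)''w_n\,dx$ is bounded, and the term containing $f_n$ tends to
zero by (\ref{energy}). This proves (\ref{log}).

By Fatou's lemma, for almost every $t$ and every $R\in\mathbb N$, a subsequence of
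$\partial_x\log w_n(t)$ is bounded in $L^2(-R,R)$. For large $R$, the limit $w(t)$
is positive somewhere in $(-R,R)$. Hence $\log w_n(t)$ is bounded on $[-R,R]$ along
this subsequence, and $w(t)>0$ on $\R$.
\end{proof}

\subsection{The defect measure}

By Lemma \ref{lem-log}, $\Omega$ has full measure. So $h_n:=\psi_n-\psi$ tends to
zero almost everywhere, and $\partial_xh_n\rightharpoonup0$ in
$L^2_{\rm loc}(\R^2)$. Along a subsequence, $|\partial_xh_n|^2$ converges weakly to
a measure $\mu\ge0$. It satisfies $\mu(J\times\R)\le4E_0|J|$ for every interval $J$.
Thus $\mu=\mu_t\,dt$ with $\mu_t(\R)\le4E_0$.

\begin{lemma}\label{lem-defect}
We have $\psi\in\cX(\Omega)$, and on $\Omega$
\begin{align}
\psi_t&=\frac iw\psi_{xx}-\frac{i\psi}{w^2}\mu,\label{def-1}\\
((1+w)j)_t&=\partial_x\big[(1+w)\,\psi\wedge\psi_t-2|\psi_x|^2-4\mu\big].
\label{def-2}
\end{align}
\end{lemma}

\begin{proof}
All limits below are taken in distributions on $\Omega$. We have
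$\partial_t\psi_n-iw_n^{-1}\partial_x^2\psi_n\to0$ in $L^2_{\rm loc}(\Omega)$. Hence
$\psi_n$ is locally bounded in $\cX(\Omega)$, and $\psi\in\cX(\Omega)$.

Since $h_n\to0$ locally uniformly,
$\partial_t(h_n^2)=2h_n\partial_t\psi_n-2h_n\psi_t\to0$. Also $h_n\psi_t\to0$,
because $h_n\rightharpoonup0$ locally in $L^2_tH^1_x$. Therefore
$h_nw_n^{-1}\partial_x^2\psi_n\to0$. An integration by parts gives
$w^{-1}(\partial_xh_n)^2\to0$, where the square is the complex one. This says that
the trace-free part of the real matrix $\partial_xh_n\otimes\partial_xh_n$ tends
weakly to zero. So the matrix itself tends to $\frac12\mu\,{\rm Id}$. It follows
that, for every smooth vector field $A$ on the open unit disc,
\begin{equation}\label{div}
A(\psi_n)\cdot\partial_x^2\psi_n\to
A(\psi)\cdot\psi_{xx}-\tfrac12({\rm div}A)(\psi)\,\mu .
\end{equation}

Taking $A(z)=z_0/(1-|z|^2)$ with $z_0\in\{1,i\}$ gives (\ref{def-1}). Taking
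$A(z)=z+z/(1-|z|^2)$ gives
\[
(1+w_n)\,\psi_n\wedge\partial_t\psi_n\to A(\psi)\cdot\psi_{xx}-(1+w^{-2})\mu .
\]
By (\ref{def-1}), $(1+w)\psi\wedge\psi_t=A(\psi)\cdot\psi_{xx}-(w^{-2}-1)\mu$. So the
last limit equals $(1+w)\psi\wedge\psi_t-2\mu$. Since
$|\partial_x\psi_n|^2\to|\psi_x|^2+\mu$, equation (\ref{def-2}) follows from
(\ref{law-mom}) and (\ref{S1}).
\end{proof}

For smooth solutions, the momentum law is a consequence of the equation. The next
lemma, proved in Appendix \ref{app-b}, is the compatibility condition between
(\ref{def-1}) and (\ref{def-2}) at finite energy.

\begin{lemma}\label{lem-rigid}
On $\Omega$ we have $\partial_x(\mu/\sqrt w)=0$.
\end{lemma}

\subsection{Proof of Theorem \ref{th-exist}}

For each $R$, the times $t$ with $\{t\}\times[-R,R]\subset\Omega$ form an open set
of full measure. By Lemma \ref{lem-rigid}, there is a function $\gamma\ge0$ such that
\[
\mu_t=\gamma(t)\sqrt{w(t,x)}\,dx\quad\mbox{on}\ \R,\quad\mbox{for almost every}\ t .
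\]
Let $J$ be a compact interval. By (\ref{log}) and lower semicontinuity,
$\int_{J\times(-R,R)}w^{-1}d\mu\le CR^{3/2}$. The Cauchy--Schwarz inequality gives
\[
2R\int_J\gamma\,dt=\int_{J\times(-R,R)}w^{-1/2}d\mu
\le(4E_0|J|)^{1/2}\,(CR^{3/2})^{1/2}.
\]
Letting $R\to\infty$, we find $\gamma=0$. Hence $\partial_x\psi_n\to\psi_x$ strongly
in $L^2_{\rm loc}(\R^2)$.

Furthermore, $\lambda_nw_n^{-2}\to0$ in $L^2_{\rm loc}(\R^2)$ by (\ref{log}). We can
now pass to the limit in (\ref{law-mass}) and (\ref{law-psi}) on the whole plane,
which gives property (b). Properties (a) and (c) were obtained in the construction
of $\psi$ and in Lemmas \ref{lem-conserved} and \ref{lem-log}. This proves Theorem
\ref{th-exist}.

\section{Orbital stability of the dark solitons}\label{sec-orbital}

We now prove Theorem \ref{th-stab}. A solution exists by Theorem \ref{th-exist}.
For any global weak solution, property (c) and (\ref{garding}) give
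\[
\Delta(\psi(t))\le\Delta(\psi_0)\le C\delta^2,\qquad
|b(\psi(t))-c|=|b(\psi_0)-c|\le C\delta .
\]
By Theorem \ref{th-var}, for each $t$ there is a pair $(\theta,\zeta)$ with
\begin{equation}\label{close}
\cD(U_c+h,U_c)\le C\delta,\qquad h:=e^{-i\theta}\psi(t,\cdot+\zeta)-U_c .
\end{equation}
For $\delta=0$ this follows from the case of equality. No continuity in time has
been used so far.

It remains to choose the parameters well. Take
$\xi_1,\xi_2\in C_c^\infty((-1,1);\mathbb C)$ dual to $iU_c$ and $U_c'$ for the
pairing $\int\xi\cdot h\,dx$. Put $F_k(t,\theta,\zeta):=\int\xi_k\cdot h\,dx$. The
map $F=(F_1,F_2)$ is smooth in $(\theta,\zeta)$ with bounded derivatives. At a pair
satisfying (\ref{close}), it is $\cO(\delta)$ and its Jacobian is
${\rm diag}(-1,1)+\cO(\delta)$. By the inverse function theorem, a correction of
size $\cO(\delta)$ gives a zero $(\theta(t),\zeta(t))$ of $F(t,\cdot)$. This zero is
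unique in a ball of fixed radius, and it satisfies (\ref{close}) with a larger $C$.

Fix $t_0$. By Lemma \ref{lem-exp}, $w(t)$ is uniformly $\cO(\delta)$-close to
$w_c(\cdot-\zeta(t))$ for every $t$. In particular, $w(t_0,x)>0$ for
$|x-\zeta(t_0)|\le2$. By Remark \ref{rem-weak}, on this interval and for $t$ near
$t_0$, the solution is continuous and is Lipschitz in $t$ with values in $H^{-1}$.
Since $w_c$ has a unique maximum, $\zeta(t)$ is close to $\zeta(t_0)$ when $\delta_0$
and $|t-t_0|$ are small. Then (\ref{close}) shows that $\theta(t)$ is close to
$\theta(t_0)$ modulo $2\pi$. By local uniqueness and the Lipschitz dependence of $F$
on $t$, the pair $(\theta,\zeta)$ has a locally Lipschitz lift to $\R^2$.

Differentiating $F_k(t,\theta(t),\zeta(t))=0$ gives, for almost every $t$,
\[
\Big\langle-i\dot\theta\,(U_c+h)+\dot\zeta\,(U_c+h)'
+\frac{i(U_c+h)''}{1-|U_c+h|^2},\ \xi_k\Big\rangle=0,\qquad k=1,2 .
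\]
By (\ref{profile-eq}) and (\ref{close}), the fraction equals
$-2iU_c-2cU_c'+\cO(\delta)$ in $H^{-1}(-1,1)$. Therefore
$|\dot\theta+2|+|\dot\zeta-2c|\le C\delta$, and (\ref{stab}) is proved.

\section{Conclusion}\label{sec-concl}

Equation (\ref{nls}) has global weak solutions for all finite-energy data in $\cF$,
and each of its dark solitons is orbitally stable in this class. This answers the
third open problem of \cite{PP}. It also answers the existence part of the first
one, in the sense of weak solutions. The following questions remain.

\medskip
{\bf 1.} We have not proved uniqueness for general data, nor equality in the energy
inequality. Theorem \ref{th-stab} needs neither, since it applies to every global
weak solution.

\medskip
{\bf 2.} We know that $|\psi|\le1$ at all times, but we know the strict inequality
on the whole line only for almost every time. It is open whether exceptional times
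occur.

\medskip
{\bf 3.} The linearization at the black soliton has discrete spectrum \cite{PP},
whereas (\ref{log}) is a nonlinear smoothing estimate. It would be interesting to
know whether this smoothing leads to asymptotic stability.

\appendix

\section{Calculus at finite energy}\label{app-a}

For an open set $O\subset\R^2$, let $\cX(O)$ consist of the functions $v$ with
$v\in L^\infty(J;H^1(I))$ and $v_t\in L^2(J;H^{-1}(I))$ on every rectangle
$J\times I\Subset O$. By interpolation, such functions are locally H\"older
continuous, with constants controlled by these norms. In one dimension, finite
measures belong to $H^{-1}(I)$, and multiplication
$H^1(I)\times H^{-1}(I)\to H^{-1}(I)$ is continuous.

Let $v^\epsilon$ be space-time mollifications of $v\in\cX$. On smaller rectangles
they converge uniformly, they are bounded in $L^\infty_tH^1_x$, and
$v_t^\epsilon\to v_t$ in $L^2_tH^{-1}_x$. Along a subsequence they also converge in
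$H^1_x$ for almost every $t$.

\begin{lemma}\label{lem-chain}
If $v\in\cX$ is vector-valued and $F$ is smooth near its range, then $F(v)\in\cX$
and $\partial_tF(v)=DF(v)v_t$.
\end{lemma}

\begin{proof}
The formula holds for $v^\epsilon$. It passes to the limit by the properties above
and dominated convergence in $t$.
\end{proof}

\begin{lemma}\label{lem-change}
On a rectangle, let $Y$ be continuous with $0<Y_x\in\cX$ and
$Y_t\in L^\infty_tL^2_x$. Transport elements of $H^{-1}$ to the variable $y=Y(t,x)$
like functions, that is, pair them with $Y_x\,\chi(Y)$ in place of a test function
$\chi(y)$. Then the substitution preserves $\cX$, and on $\cX$
\[
\partial_x=Y_x\partial_y,\qquad \partial_t|_x=\partial_t|_y+Y_t\partial_y .
\]
\end{lemma}

\begin{proof}
For fixed $t$, the substitution is a $C^1$ diffeomorphism with Jacobian in $H^1$.
It is therefore locally bounded on $H^1$, $L^2$, and $H^{-1}$, uniformly in $t$. The
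first rule holds even on $L^2$, by density. The second rule means that
\[
-\iint v\,\chi_t(t,Y)Y_x\,dx\,dt
=\int\langle v_t,\chi(t,Y)Y_x\rangle\,dt-\iint v_xY_t\,\chi(t,Y)\,dx\,dt
\]
for test functions $\chi(t,y)$. For smooth $v$ and $Y$, it follows from
\[
\chi_t(t,Y)Y_x=\partial_t\big(\chi(t,Y)Y_x\big)-\partial_x\big(\chi(t,Y)Y_t\big).
\]
Mollifying both $v$ and $Y$ gives the general case. Since
$Y_tv_y\in L^\infty_tL^1_y$ locally, the new time derivative lies locally in
$L^2_tH^{-1}_y$.
\end{proof}

\section{Proof of Lemma \ref{lem-rigid}}\label{app-b}

We work on a rectangle $J\times I\Subset\Omega$. Formally, one would multiply
(\ref{def-1}) by $\psi_x$ and compare with (\ref{def-2}). This produces cubic terms
in $\psi_x$, which are not defined. We use instead a two-point quantity in which
these terms cancel.

\subsection{Flattening the dispersion}

By (\ref{def-2}), there is a potential $\Pi\in\cX$ with
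\[
\Pi_x=(1+w)\,\psi\wedge\psi_x,\qquad
\Pi_t=(1+w)\,\psi\wedge\psi_t-2|\psi_x|^2-4\mu .
\]
Fix $\sigma\in C_c^\infty(I)$ with $\int\sigma=1$. Define $Y$ by $Y_x=\sqrt w$ and
$\int\sigma Y\,dx=0$. Equation (\ref{def-1}) gives $(\sqrt w)_t=w^{-3/2}j_x$. Hence
$B:=Y_t-w^{-3/2}j$ satisfies
\[
B_x=\tfrac32w^{-5/2}w_xj\in L^\infty_tL^1_x,\qquad
\int\sigma B\,dx=-\int\sigma w^{-3/2}j\,dx\in L^\infty_t .
\]
Thus $B$ is bounded, and Lemma \ref{lem-change} applies. We have
\[
\frac{\psi_{xx}}{w}=\psi_{yy}-\frac{\psi\cdot\psi_y}{w}\psi_y,\qquad
Y_t=\frac{\psi\wedge\psi_y}{w}+B,\qquad
(i\,\psi\cdot\psi_y+\psi\wedge\psi_y)\psi_y=i\psi|\psi_y|^2,
\]
where $i\,\psi\cdot\psi_y$ means $i$ times the real number $\psi\cdot\psi_y$. Put
$e:=|\psi_y|^2$ and $\cE:=e+\mu/w$. In the variables $(t,y)$, which we use from now
on, the equations become
\begin{gather}
\psi_t=i\psi_{yy}-\frac{i\psi}{w}\cE-B\psi_y,\label{flat}\\
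\Pi_y=(1+w)\,\psi\wedge\psi_y,\qquad
\Pi_t=(1+w)\,\psi\wedge\psi_t+2we-4w\cE .\label{flat-Pi}
\end{gather}
For almost every $t$, the measure $\cE(t)$ has mass bounded by a fixed constant. It
suffices to prove that $\partial_y\big(\sqrt w(\cE-e)\big)=0$ on small rectangles in
$(t,y)$.

\subsection{The two-point quantity}

For small $\ell>0$, write $F_\pm:=F(t,y\pm\ell)$ and $[F]:=F_+-F_-$. Set
\begin{gather*}
u:=\tfrac12(\psi_++\psi_-),\qquad v:=\tfrac12(\psi_+-\psi_-),\qquad
W:=\tfrac12(w_++w_-)=1-|u|^2-|v|^2,\\
\cA:=[\Pi]-2(1+W)\,u\wedge v .
\end{gather*}
Note that $w_\pm=W\mp2u\cdot v$. If a dot over a letter denotes either $\partial_t$
or $\partial_y$, then
\begin{align*}
&\big[(1+w)\,\psi\wedge\dot\psi\big]-2\dot W\,u\wedge v
-2(1+W)(\dot u\wedge v+u\wedge\dot v)\\
&\quad=4(1+W)\,v\wedge\dot u+4(u\wedge v)(u\cdot\dot u+v\cdot\dot v)
-4(u\cdot v)(u\wedge\dot u+v\wedge\dot v)\\
&\quad=(8W+4|v|^2)\,v\wedge\dot u-4(\bar uv^2)\wedge\dot v=:\cB(\dot u,\dot v).
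\end{align*}
By (\ref{flat-Pi}) and Lemma \ref{lem-chain}, $\cA_y=\cB(u_y,v_y)$ and
\begin{equation}\label{two-point}
\partial_t\frac{\cA}{\sqrt W}=\frac{\cB(u_t,v_t)}{\sqrt W}
+\frac{\cA\,(u\cdot u_t+v\cdot v_t)}{W^{3/2}}+\frac{[2we-4w\cE]}{\sqrt W}.
\end{equation}

We write $F\simeq G$ if $(F-G)/\ell\to0$ in distributions as $\ell\to0$. The
function $\varrho_\ell(t):=\sup_y\int_{y-\ell}^{y+\ell}e\,dy'$ is uniformly bounded
and tends to zero for almost every $t$. Freezing the factor $(1+w)\psi$ in
$[\Pi]=\int_{y-\ell}^{y+\ell}(1+w)\psi\wedge\psi_y\,dy'$, we find
\[
|v|^2+|\cA|\le C\Big(\int_{y-\ell}^{y+\ell}|\psi_y|\,dy'\Big)^2
\le C\ell\varrho_\ell(t).
\]
Dominated convergence in $t$ now gives the following rule. Every term bounded by
\[
C(|v|^2+|\cA|)(1+\cE_++\cE_-)
\]
is $\simeq0$, and so are its derivatives. In particular, the left side of
(\ref{two-point}) is $\simeq0$.

\subsection{Cancellation of the cubic terms}

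We insert the three terms of (\ref{flat}), one at a time, into the first two terms
on the right side of (\ref{two-point}).

\emph{The term $-B\psi_y$.} By the rule, its contribution is
$\simeq-4\sqrt W\sum_\pm B_\pm\,v\wedge(\psi_y)_\pm$. Both $v/\ell$ and
$(\psi_y)_\pm$ tend to $\psi_y$ in $L^2_{\rm loc}$. Since $B$ is bounded and
$\psi_y\wedge\psi_y=0$, this contribution is $\simeq0$.

\emph{The term $-i\psi\cE/w$.} Since $W\psi_\pm/w_\pm=u+\cO(|v|)$, its contribution is
\begin{equation}\label{c1}
\simeq-\frac{4\,u\cdot v}{\sqrt W}(\cE_++\cE_-).
\end{equation}

\emph{The term $i\psi_{yy}$.} We integrate by parts once and apply the rule. The
part $4W^{-1/2}|v|^2v\cdot u_{yy}$ is $\simeq0$. The other three parts are
\begin{align*}
8\sqrt W\,v\cdot u_{yy}&\simeq\partial_y\big(8\sqrt W\,v\cdot u_y\big)
-8\sqrt W\,v_y\cdot u_y+\frac{8(u\cdot u_y)(v\cdot u_y)}{\sqrt W},\\
-\frac{4(\bar uv^2)\cdot v_{yy}}{\sqrt W}
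&\simeq\frac{8(\bar uvv_y)\cdot v_y}{\sqrt W}=\frac{8(u\cdot v)|v_y|^2}{\sqrt W},\\
-\frac{\cA\,\partial_y(u\wedge u_y+v\wedge v_y)}{W^{3/2}}
&\simeq\frac{\cA_y\,(u\wedge u_y+v\wedge v_y)}{W^{3/2}}
\simeq\frac{8(v\wedge u_y)(u\wedge u_y)}{\sqrt W}.
\end{align*}
Now use the identities
\begin{gather*}
(u\cdot u_y)(v\cdot u_y)+(u\wedge u_y)(v\wedge u_y)=(u\cdot v)|u_y|^2,\\
|u_y|^2+|v_y|^2=\tfrac12(e_++e_-),\qquad 4\,v_y\cdot u_y=[e].
\end{gather*}
The contribution of $i\psi_{yy}$ is therefore
\begin{equation}\label{c2}
\simeq\partial_y\big(8\sqrt W\,v\cdot u_y\big)-2\sqrt W\,[e]
+\frac{4\,u\cdot v}{\sqrt W}(e_++e_-).
\end{equation}

Add (\ref{c1}), (\ref{c2}), and the last term of (\ref{two-point}), and recall that
$2u\cdot v=\pm(W-w_\pm)$. The terms containing $e_\pm$ cancel exactly. What remains is
\[
0\simeq\partial_y\big(8\sqrt W\,v\cdot u_y\big)
-2\frac{W+w_+}{\sqrt W}\cE_++2\frac{W+w_-}{\sqrt W}\cE_- .
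\]
Since $(W+w_\pm)/\sqrt W=2\sqrt{w_\pm}+\cO(|v|^2)$, this reads
\[
0\simeq\partial_y\big(8\sqrt W\,v\cdot u_y\big)-4\big[\sqrt w\,\cE\big].
\]
Divide by $\ell$ and let $\ell\to0$. The first term tends to
$8\partial_y(\sqrt w\,e)$, and the second to $-8\partial_y(\sqrt w\,\cE)$. Hence
$\mu/\sqrt w=\sqrt w(\cE-e)$ is locally independent of $y$, and therefore of $x$.
This proves Lemma \ref{lem-rigid}.

\end{document}
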